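\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
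\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Expanding Principal Graphs and Permutation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible finite depth subfactor of bounded index whose principal graph is a large expander is a composition of three subfactors, the first and the last of which come from nontrivial transitive permutation groups.
In particular, the principal graphs of maximal subfactors of bounded index never form an expander family.
We determine the indices at which expander families exist: they are the products of a composite integer at least $6$ with the index of an irreducible finite depth subfactor.
The main tool is a Poincar\'e inequality for the flat connection, with constant given by the spectral gap of the principal graph.
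\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite depth subfactor is a finite quantum symmetry, and its principal graph plays the role of a Cayley graph \cite{Jon83,Ocn88,EK98}.
A basic problem of the subject is to decide which graphs carry a flat connection, and so occur as principal graphs, and how many of them are not explained by groups.

Liu, Ming, Wang and Wu \cite{LMWW24} study flat connections, $\alpha$-induction and modular invariants for Morita contexts in the alterfold topological quantum field theory.
They obtain spectral information on fusion graphs from the action of the fusion algebra on the full center $I(\1)$.
In this paper we use that action in the other direction.
We start from spectral information on the principal graph and deduce the structure of the subfactor.

We first recall what is known about the problem.
Below index $4$ the principal graphs are $A_n$, $D_{2n}$, $E_6$ and $E_8$ \cite{Ocn88,EK98}, in parallel with the $A$-$D$-$E$ classification of modular invariants \cite{CIZ87}.
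The classification has been extended to index $5\frac14$ \cite{AMP23}, using Liu's theorem on composed inclusions at index $3+\sqrt5$ \cite{Liu15}.
At index $6$, every finite quotient of $\bZ/2*\bZ/3$ in which both factors embed gives a subfactor, by the construction of Bisch and Haagerup \cite{BH96}.
Their principal graphs include expanders, and graph-by-graph enumeration is no longer feasible.
At larger index there are finiteness theorems when the depth is bounded (Ocneanu rigidity, see also \cite{HN26}) and for graphs consisting of a fixed core with long arms \cite{CMS11,CG18}.
They do not apply to expanders.
We show that, at every index, expanding principal graphs require finite groups in the positions they occupy in the Bisch--Haagerup construction.

Let $N\subset M$ be an irreducible finite depth subfactor of index $\delta^2$, and let $\cC$ be its fusion category of $N$-$N$ bimodules, of global dimension $\mu$.
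Let $\lambda\geq 0$ be the second largest singular value of the bipartite adjacency matrix of the principal graph, with $\lambda=0$ if there is only one.
Put
\begin{equation}\label{eq:gammakappa}
\gamma=1-\frac{\lambda^2}{\delta^2},\qquad
\kappa=\max_{Y\in\Irr(\cC)}\frac{d_Y^2}{\mu}.
\end{equation}
Thus $\gamma$ is the spectral gap of the standard two-step random walk on the principal graph, and $\kappa$ is the largest atom of its stationary measure.
For the group category of a finite group $G$, the second quantity is $1/|G|$.
A sequence of irreducible finite depth subfactors is an \emph{expander family} if its indices are bounded, $\inf_n\gamma_n>0$ and $\kappa_n\to0$.
We write $\cR$ for the hyperfinite $\mathrm{II}_1$ factor.

\begin{theorem*}[Theorem \ref{thm:main}]
For all $\Lambda,\varepsilon>0$ there is $\kappa_0>0$ with the following property.
Suppose $N\subset M$ is an irreducible finite depth subfactor with $[M:N]\leq\Lambda$, $\gamma\geq\varepsilon$ and $\kappa\leq\kappa_0$.
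Then there are intermediate subfactors $N\subset S\subset P\subset M$ such that:
\begin{enumerate}
\item $l=[S:N]$ and $k=[M:P]$ are integers with $k,l\geq2$ and $kl\geq6$;
\item $N\subset S$ has the standard invariant of $\cR^{G_1}\subset\cR^{H_1}$, and $P\subset M$ has that of $\cR\rtimes H_2\subset\cR\rtimes G_2$, where $G_1,G_2$ are transitive permutation groups of degrees $l,k$ with point stabilizers $H_1,H_2$;
\item $\lambda\geq [P:S]^{1/2}\bigl(\sqrt{k-1}+\sqrt{l-1}\bigr)-\varepsilon$.
\end{enumerate}
\end{theorem*}

The hypotheses involve only the weighted principal graph.
No braiding, integrality or intermediate subfactor is assumed.
The theorem and a converse construction determine the possible indices.

\begin{theorem*}[Theorem \ref{thm:indices}]
There is an expander family of constant index $\beta$ if and only if $\beta=m\beta_0$, where $m\geq6$ is a composite integer and $\beta_0\geq1$ is the index of an irreducible finite depth subfactor.
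The values below $16$ are $6,8,9,10,12,14,15$ and $9+3\sqrt5$.
\end{theorem*}

The proof has three steps.
First, the spectral gap of the graph gives a Poincar\'e inequality for fields of operators transported by the flat connection.
Second, this inequality gives a zero-one law: for a simple bimodule $W$ of bounded dimension and a typical vertex $Y$, either every summand of $W\otimes Y$ can be reached from $Y$ by boundedly many multiplications on the right, or none can.
Third, the bimodules of the first kind cut out the intermediate subfactors $S$ and $P$, and they force the quantum permutation groups attached to $N\subset S$ and $P\subset M$ to be classical.

Several tools are taken from earlier work.
Random walks on fusion algebras were studied by Hiai and Izumi \cite{HI98}.
The Markov operators of Section \ref{sec:poincare} are those of Neshveyev and Yamashita \cite{NY17}, and the description of their fixed points is a form of Ocneanu compactness \cite{EK98}.
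Local limits at a random vertex are used as in \cite{BS01}.
The boundary argument in Section \ref{sec:inner} adapts ideas of Choquet and Deny \cite{CD60} and of Derriennic \cite{Der76}.
The recognition of permutation groups inside a spin model goes back to Jones \cite{Jon99}.

We do not obtain a classification at bounded index.
Our method says nothing about sequences in which $\gamma\to0$, as for $A_n$, or in which $\kappa$ stays bounded below.
It uses unitarity, and it does not give an explicit value of $\kappa_0$.

Section 2 fixes notation for the Morita context and its random walks.
Section 3 proves the Poincar\'e inequality, and Section 4 the zero-one law.
Section 5 constructs the permutation groups.
Section 6 proves the structure theorem, and Section 7 determines the indices.

\section{Preliminaries}

\subsection{Morita Context}

We refer to \cite{EK98,LR97,Mug03} for the material of this subsection.
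Let $N\subset M$ be an irreducible finite depth subfactor of type $\mathrm{II}_1$ and index $\delta^2$.
For intermediate subfactors $A$ and $B$, let ${}_B\cM_A$ be the category of finite direct sums of $B$-$A$ sub-bimodules of the tensor powers of $L^2(M)$ over $N$.
These categories have finitely many simple objects.
They are closed under conjugation and under Connes fusion, which we write by juxtaposition.
Put
\[
\cC={}_N\cM_N,\qquad X={}_ML^2(M)_N,\qquad Q=\ov XX={}_NL^2(M)_N .
\]
We use standard solutions of the conjugate equations.
The dimension of $W$ is $d_W$, the categorical trace is $\Tr$, and the normalized trace is $\tr$.
For $A\subset B$, the bimodule ${}_BL^2(B)_A$ is simple of dimension $[B:A]^{1/2}$.

We need three standard facts.
\begin{enumerate}
\item[(F1)] Let $A\subset B$ be irreducible of finite index.
Let $\mathcal I$ be a set of classes of simple summands of ${}_AL^2(B)_A$ which contains $\1$ and is closed under conjugation.
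Suppose that $\mathcal I$ contains every simple summand of $L^2(B)$ that occurs in a product of two members of $\mathcal I$.
Then the sum of the isotypic components indexed by $\mathcal I$ is the $L^2$-space of an intermediate subfactor \cite{Bis94,ILP98}.
\item[(F2)] The map $S\mapsto\langle P,e_S\rangle$ is a bijection from the intermediate subfactors of $N\subset P$ to those of $P\subset\langle P,e_N\rangle$.
As $P$-$P$ bimodules, $L^2(\langle P,e_S\rangle)\cong L^2(P)\otimes_SL^2(P)$.
\item[(F3)] The $Q$-system ${}_AL^2(B)_A$, together with the category it generates, determines the standard invariant of $A\subset B$.
For an outer action of a finite group $G\supset H$, the $Q$-system of $\cR^G\subset\cR^H$ is the function algebra $C(G/H)$ in $\Rep(G)$.
The dual standard invariant is that of $\cR\rtimes H\subset\cR\rtimes G$.
\end{enumerate}

\subsection{Random Walks on Fusion Graphs}

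Put $\Omega_A=\Irr({}_A\cM_N)$ and call its elements \emph{vertices}.
The sum $\mu=\sum_{Y\in\Omega_A}d_Y^2$ does not depend on $A$, so $\pi(Y)=d_Y^2/\mu$ is a probability measure on each $\Omega_A$.
For nonzero $W\in{}_B\cM_A$, define Markov kernels from $\Omega_A$ to $\Omega_B$ and from $\Omega_A$ to itself by
\[
L_W(Y,Y')=\frac{d_{Y'}\dim\hom(Y',WY)}{d_Wd_Y},\qquad
R(Y,Z)=\frac{d_Z\dim\hom(Z,YQ)}{d_Yd_Q}.
\]
By Frobenius reciprocity, both kernels preserve $\pi$, and $R$ is reversible.
Since $\1\subset Q$, we have $R(Y,Y)\geq\delta^{-2}$.

A pair $(Y,Y')$ with $Y'\subset WY$ is a \emph{$W$-edge}.
The formula $m_W(Y,Y')=\pi(Y)L_W(Y,Y')$ defines a probability measure on the $W$-edges, with both marginals equal to $\pi$.
We write $\bE_W$ and $\Var_W$ for its mean and variance.
On a $W$-edge we have $Y\subset\ov WY'$, hence $d_Y\leq d_Wd_{Y'}$ and
\begin{equation}\label{eq:lower}
L_W(Y,Y')\geq d_W^{-2}.
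\end{equation}
In particular, $WY$ has at most $d_W^2$ simple summands, counted with multiplicity.
The same bounds hold for right multiplication by $Q$.

On $\ell^2(\Omega_N,\pi)$, the operator $L_Q$ is positive and is similar to left multiplication by $Q/\delta^2$ on the fusion algebra $\bC[\Irr(\cC)]$.
Its fixed vectors are the constants, and the rest of its spectrum lies in $[0,1-\gamma]$.

\section{A Poincar\'e Inequality for the Flat Connection}\label{sec:poincare}

Fix an intermediate subfactor $A$ and a simple bimodule $W\in{}_A\cM_A$.

\subsection{Sections}

A \emph{section} is a natural family $s=(s_Y)$ with $s_Y\in\End(WY)$ for $Y\in{}_A\cM_N$.
It is determined by its values at the vertices, which are arbitrary.
The sections form a Hilbert space with
\[
\langle s,s'\rangle=\sum_{Y\in\Omega_A}\pi(Y)\tr({s'_Y}^{*}s_Y).
\]
As in \cite{NY17}, a nonzero object $V\in\cC$ acts on sections by the normalized partial trace
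\[
(T_Vs)_Y=(\id\otimes\tr_V)(s_{YV}).
\]

\begin{lemma}\label{lem:rep}
The map $V\mapsto d_VT_V$ is a unital $*$-representation of $\bC[\Irr(\cC)]$.
The sections fixed by $T_Q$ are the scalar multiples of the identity.
\end{lemma}

\begin{proof}
Additivity follows from naturality, and $T_VT_{V'}=T_{VV'}$ from the definition.
To compute the adjoint, let $r_V:\1\to V\ov V$ be a standard solution.
For vertices $Y,Z$, let $v$ run through an orthonormal basis of isometries $Z\to YV$.
Then
\[
v^\flat=(d_Y/d_Z)^{1/2}(v^*\otimes1_{\ov V})(1_Y\otimes r_V)
\]
runs through an orthonormal basis of isometries $Y\to Z\ov V$.
Therefore
\begin{align*}
\mu d_Wd_V\langle T_Vs,s'\rangle
&=\sum_{Y,Z,v}d_Y\Tr\bigl(({s'_Y}^{*}\otimes1_V)(1_W\otimes v)s_Z(1_W\otimes v)^*\bigr)\\
&=\sum_{Y,Z,v}d_Z\Tr\bigl((1_W\otimes v^\flat){s'_Y}^{*}(1_W\otimes v^\flat)^*(s_Z\otimes1_{\ov V})\bigr)\\
&=\mu d_Wd_V\langle s,T_{\ov V}s'\rangle .
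\end{align*}

Suppose $T_Qs=s$.
Since $R$ preserves $\pi$,
\[
\sum_Y\pi(Y)\,\|s_{YQ}-s_Y\otimes1_Q\|_2^2=2\langle s,s\rangle-2\langle T_Qs,s\rangle=0 .
\]
As $Q$ generates $\cC$, naturality gives $s_{YV}=s_Y\otimes1_V$ for all $Y\in{}_A\cM_N$ and $V\in\cC$.
Let $J={}_AL^2(A)_N$ and let $r:\1\to J\ov J$ be an isometry.
Naturality with respect to $r\otimes1_J$ gives
\[
s_J=(1_W\otimes r\otimes1_J)^*s_{J\ov JJ}(1_W\otimes r\otimes1_J)
=\bigl[(1_W\otimes r)^*(s_J\otimes1_{\ov J})(1_W\otimes r)\bigr]\otimes1_J .
\]
The bracket lies in $\End(W)=\bC$.
Every vertex is a summand of $JV$ for some $V\in\cC$, so $s$ is a scalar.
\end{proof}

\begin{proposition}[Poincar\'e Inequality]\label{prop:poincare}
There is a Markov kernel $K$ on the set of $W$-edges such that:
\begin{enumerate}
\item the two marginals of $K((Y,Y'),\cdot)$ are $R(Y,\cdot)$ and $R(Y',\cdot)$;
\item every real function $f$ on the $W$-edges satisfies
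\[
\gamma\Var_W(f)\leq\bE_W\bigl[f\,(f-Kf)\bigr].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For a $W$-edge $e=(Y,Y')$, let $p^e$ be the section whose value at $Y$ is the projection onto the $Y'$-isotypic component of $WY$ and which vanishes at all other vertices.
These sections are mutually orthogonal, their sum is the identity, and $\langle p^e,p^e\rangle=m_W(e)$.
Define
\[
K(e,e')=\frac{\langle T_Qp^{e'},p^e\rangle}{m_W(e)}\geq0 .
\]

The value of $\sum_{Z'}p^{(Z,Z')}$ at $YQ$ is $1_W\otimes q$, where $q$ is the $Z$-isotypic projection of $YQ$.
Its partial trace is the scalar $R(Y,Z)$.
The value of $\sum_Zp^{(Z,Z')}$ at $YQ$ is the $Z'$-isotypic projection of $WYQ$.
On a summand $Y'Q$ of $WYQ$, its partial trace is the scalar $R(Y',Z')$.
This proves (1).

The left regular representation of the fusion algebra is faithful.
So by Lemma \ref{lem:rep}, $T_Q$ is self-adjoint with spectrum in $[0,1-\gamma]\cup\{1\}$, and its fixed vectors are the scalars.
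Hence
\[
\gamma\bigl(\langle s,s\rangle-|\langle s,1\rangle|^2\bigr)\leq\langle(1-T_Q)s,s\rangle
\]
for every section $s$.
Taking $s=\sum_ef(e)p^e$ gives (2).
\end{proof}

\begin{remark}
For $A=N$, the space of sections is $\hom(\ov WW,\bigoplus_YY\ov Y)$, and $\bigoplus_YY\ov Y$ is the object underlying the full center $I(\1)$.
Lemma \ref{lem:rep} reflects the description of $\End(I(\1))$ as the fusion algebra, which is used in \cite{LMWW24}.
This is why the constant in Proposition \ref{prop:poincare} does not depend on $W$.
\end{remark}

\subsection{Hellinger Affinity}

For $Y,Y'\in\Omega_A$ and an integer $t\geq0$, put
\[
a_t(Y,Y')=\sum_{U\in\Omega_A}\sqrt{R^t(Y,U)\,R^t(Y',U)}\ \in[0,1].
\]

\begin{proposition}\label{prop:variance}
We have $a_t\leq a_{t+1}$.
For every simple $W\in{}_A\cM_A$,
\[
\gamma\Var_W(a_t)\leq\bE_W(a_{t+1})-\bE_W(a_t).
\]
\end{proposition}

\begin{proof}
The Cauchy--Schwarz inequality, applied to the last step of the two walks, gives $a_t\leq a_{t+1}$.
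Applied to the first step, with the coupling of Proposition \ref{prop:poincare}(1), it gives $Ka_t\leq a_{t+1}$.
Take $f=1-a_t$.
Then $0\leq f\leq1$ and $f-Kf\leq a_{t+1}-a_t$, so $f(f-Kf)\leq a_{t+1}-a_t$.
Now apply Proposition \ref{prop:poincare}(2).
\end{proof}

\begin{proposition}\label{prop:upper}
On $\Omega_N$, for all $j,t\geq0$,
\[
\bE_{Q^j}(a_t)\leq(1-\gamma)^j+\delta^{4t}\kappa .
\]
\end{proposition}

\begin{proof}
For $U\in\Omega_N$, put $g_U(Y)=(R^t(Y,U)/\pi(U))^{1/2}$.
This is a unit vector in $\ell^2(\Omega_N,\pi)$, and
\[
\bE_{Q^j}(a_t)=\sum_U\pi(U)\,\langle L_Q^jg_U,g_U\rangle .
\]
The function $g_U$ is supported on the summands of $UQ^t$.
These have total measure at most $(d_U\delta^{2t})^2/\mu\leq\delta^{4t}\kappa$, so $\langle g_U,1\rangle^2\leq\delta^{4t}\kappa$.
On the orthogonal complement of the constants, $L_Q^j$ has norm at most $(1-\gamma)^j$.
\end{proof}

\section{Inner and Outer Bimodules}\label{sec:inner}

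In this section and the next, we fix an expander family $(N_n\subset M_n)$ and a free ultrafilter $\omega$.
``For almost all $n$'' refers to $\omega$.
We write $\gamma=\lim_\omega\gamma_n>0$.

\subsection{Ultraproducts}

The letters $A,B$ now denote sequences of intermediate subfactors.
A \emph{bounded} $B$-$A$ bimodule is a sequence $W=(W_n)$ with $W_n\in{}_{B_n}\cM_{A_n}$ and $\sup_nd_{W_n}<\infty$, considered up to isomorphism for almost all $n$.
Put $d_W=\lim_\omega d_{W_n}$.
We call $W$ simple if almost all $W_n$ are simple.
Simple objects have dimension at least $1$, so every bounded bimodule is a finite direct sum of simple ones.

From now on $\Omega_A$ denotes the set-theoretic ultraproduct of the sets $\Omega_{A_n}$, with the Loeb probability measure $\pi$ \cite{Loe75}.
Its elements are still called vertices, and they need not have bounded dimension.
By \eqref{eq:lower}, for a vertex $Y$ and a bounded bimodule $W$, the products $WY$ and $YQ$ are finite sums of vertices.
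Hence the ultralimits of $L_W$, $R$ and $K$ are finitely supported Markov kernels, and they still satisfy Proposition \ref{prop:poincare}(1).
The ultralimit of $a_t$ is given by the same formula in terms of $R$.
The symbols $\bE_W$ and $\Var_W$ now refer to the Loeb measure of $(m_{W_n})$.

The \emph{orbit} of $Y\in\Omega_A$ is the countable set of summands of the objects $YQ^t$, $t\geq0$.
The orbits partition $\Omega_A$, and $R$ is irreducible on each of them.

By \eqref{eq:lower}, the endpoints of a null set of $W$-edges form a null set of vertices, and the neighbours of a null set of vertices form a null set.
The same holds for right multiplication by $Q$.
So whenever countably many properties hold at almost every vertex, we may discard a null set and assume that they hold on a union of orbits which is stable under any given countable family of bounded bimodules.
We do this without further comment.

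\begin{lemma}\label{lem:transport}
If $Y$ and $Z$ lie in the same orbit and $W$ is bounded, then $WY$ and $WZ$ meet the same orbits.
\end{lemma}

\begin{proof}
If $Z\subset YQ^t$, then $WZ\subset(WY)Q^t$.
The roles of $Y$ and $Z$ are symmetric.
\end{proof}

\subsection{The Zero-One Law}

Put $a=\lim_{t\to\infty}a_t$.
Since $R(Y,Y)>0$, we have $a(Y,Y')>0$ if and only if $Y$ and $Y'$ lie in the same orbit.

\begin{theorem}[Zero-One Law]\label{thm:zeroone}
Let $W$ be a simple bounded $A$-$A$ bimodule.
Exactly one of the following holds.
\begin{enumerate}
\item For almost every $Y$, every summand $Y'$ of $WY$ lies in the orbit of $Y$, and $a(Y,Y')=1$.
\item For almost every $Y$, no summand $Y'$ of $WY$ lies in the orbit of $Y$, so that $a(Y,Y')=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequality of Proposition \ref{prop:variance} passes to the ultralimit.
Its right-hand side tends to $0$ as $t\to\infty$, because $\bE_W(a_t)$ is increasing and bounded.
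Hence $\Var_W(a)=0$.
After discarding a null set, $a$ takes a constant value $c$ on all $W$-edges.
If $c=0$, then (2) holds.
Suppose $c>0$.
Then each $W$-edge lies within one orbit, and it remains to show that $c=1$.

Fix an orbit $\cO$.
For $Y\in\cO$, let $\nu_Y$ be the law of the Markov chain $R$ started at $Y$, restricted to the tail $\sigma$-algebra.
As $R(Y,Y)$ is bounded below, we can write $R=\theta\id+(1-\theta)R'$ with $0<\theta<1$ and $R'$ a Markov kernel.
The binomial expansion then shows that $\|R^t(Y,\cdot)-R^{t+1}(Y,\cdot)\|_1\to0$.
Therefore
\[
\nu_Y=\sum_ZR(Y,Z)\,\nu_Z .
\]
In particular, the measures $\nu_Y$ with $Y\in\cO$ are mutually equivalent.
Let $h_Y>0$ be the density of $\nu_Y$ with respect to a fixed one of them, $\nu$.

By the Markov property, $a_t(Y,Y')$ is the Hellinger affinity of the two path measures restricted to times $\geq t$.
The reverse martingale theorem gives
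\[
a(Y,Y')=\int\sqrt{h_Yh_{Y'}}\,d\nu .
\]
Let $e=(Y,Y')$ be a $W$-edge in $\cO$.
By Proposition \ref{prop:poincare}(1) and the Cauchy--Schwarz inequality,
\[
\sqrt{h_Yh_{Y'}}\ \geq\sum_{(Z,Z')}K\bigl(e,(Z,Z')\bigr)\sqrt{h_Zh_{Z'}} .
\]
Both sides have integral $c$, so equality holds almost everywhere.
Hence $h_{Z'}/h_Z=h_{Y'}/h_Y$ whenever $K(e,(Z,Z'))>0$.

Put $\rho=h_{Y'}/h_Y$.
The first marginal of $K$ is $R$, which is irreducible on $\cO$.
Iterating, we find for every $Z\in\cO$ a vertex $Z'\in\cO$ with $h_{Z'}=\rho h_Z$.
Taking $Z=Y'$ gives a vertex with density $\rho^2h_Y$.
Thus $\int\rho\,d\nu_Y=\int\rho^2\,d\nu_Y=1$, which forces $\rho=1$.
So $\nu_Y=\nu_{Y'}$ and $c=1$.
\end{proof}

\begin{definition}
A simple bounded $A$-$A$ bimodule is \emph{inner} in case (1) of Theorem \ref{thm:zeroone} and \emph{outer} in case (2).
For any bounded $A$-$A$ bimodule $W$, we write $W_\inn$ for the sum of its inner simple sub-bimodules.
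We call $W$ inner if $W_\inn=W$.
\end{definition}

By definition, for almost every $Y$,
\begin{equation}\label{eq:innerpart}
W_\inn Y\text{ is the sum of those summands of $WY$ which lie in the orbit of $Y$.}
\end{equation}
It follows that $\1$ is inner, and that inner bimodules are closed under conjugation and fusion.

\begin{lemma}\label{lem:conj}
Let $J$ be a bounded $B$-$A$ bimodule such that $\ov JJ$ is inner.
If $W$ is an inner $B$-$B$ bimodule, then $\ov JWJ$ is inner.
\end{lemma}

\begin{proof}
Let $Z\subset JY$ and $Z'\subset WZ$ be vertices.
Then $Z'$ lies in the orbit of $Z$.
By Lemma \ref{lem:transport}, $\ov JZ'$ meets the same orbits as $\ov JZ\subset\ov JJY$.
So it lies in the orbit of $Y$.
\end{proof}

\begin{proposition}\label{prop:return}
For almost every $Y\in\Omega_N$ and all $j\geq0$, the probability that the chain $L_Q$ started at $Y$ is in the orbit of $Y$ after $j$ steps is at most $(1-\gamma)^j$.
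\end{proposition}

\begin{proof}
By \eqref{eq:innerpart}, this probability is $d_{(Q^j)_\inn}/d_{Q^j}$.
The measure $m_{Q^j}$ is the average of the measures $m_W$ over the simple summands $W$ of $Q^j$, weighted by dimension.
So by Theorem \ref{thm:zeroone}, the same ratio equals $\lim_t\bE_{Q^j}(a_t)$.
Since $\kappa_n\to0$ and the indices are bounded, Proposition \ref{prop:upper} gives $\bE_{Q^j}(a_t)\leq(1-\gamma)^j$ for each fixed $t$.
\end{proof}

\section{Permutation Groups}\label{sec:perm}

Throughout this section, $V$ is a bounded $B$-$A$ bimodule such that
\begin{equation}\label{eq:reduced}
(\ov VV)_\inn\cong\1 .
\end{equation}
Since $\1$ is inner, $V$ is simple.
We first show that the fusion graph of $V$ is a star near a typical vertex.

\begin{lemma}\label{lem:star}
There is an integer $k$ with $d_{V_n}^2=k$ for almost all $n$.
For almost every $Z\in\Omega_B$,
\[
\ov VZ\cong Y_1\oplus\cdots\oplus Y_k,\qquad VY_i\cong Z,\qquad L_{\ov V}(Z,Y_i)=\frac1k,
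\]
and the vertices $Y_1,\dots,Y_k$ lie in distinct orbits.
\end{lemma}

\begin{proof}
By \eqref{eq:innerpart} and \eqref{eq:reduced}, for almost every $Y\in\Omega_A$ the part of $\ov VVY$ in the orbit of $Y$ is a single copy of $Y$.
So $\End(VY)\cong\hom(Y,\ov VVY)$ is one-dimensional, and $VY$ is simple.

Write $\ov VZ\cong Y_1\oplus\cdots\oplus Y_k$.
Then $Z\subset VY_i$, hence $VY_i\cong Z$.
For almost all $n$, comparing dimensions shows that the $Y_i$ have equal dimension and that $k=d_{V_n}^2$.
Finally $\ov VVY_i\cong Y_1\oplus\cdots\oplus Y_k$, and only one of these summands lies in the orbit of $Y_i$.
\end{proof}

\begin{theorem}\label{thm:perm}
For almost all $n$, there is a transitive permutation group $G$ of degree $k$, with point stabilizer $H$, and a unitary tensor equivalence from the category generated by $V_n\ov{V_n}$ to $\Rep(G)$ which carries the $Q$-system $V_n\ov{V_n}$ to $C(G/H)$.
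\end{theorem}

\begin{proof}
Let $z\in\End(\ov VV\ov VV)$ be the projection onto the inner part.
Choose $Z$ as in Lemma \ref{lem:star}, and such that \eqref{eq:innerpart} holds for $\ov VV\ov VV$ at each $Y_i$.
The summands of $\ov VV\ov VVY_i$ are copies of $Y_1,\dots,Y_k$, and these vertices lie in distinct orbits.
Hence
\begin{equation}\label{eq:z}
z\otimes1_{Y_i}\text{ is the $Y_i$-isotypic projection of }\ov VV\ov VVY_i .
\end{equation}
Statement \eqref{eq:z} and the isomorphisms of Lemma \ref{lem:star} amount to finitely many statements about multiplicities.
So they hold exactly for almost all $n$.
We fix such an $n$ and omit it from the notation.

Put $E=V\ov V$.
Then $EZ\cong Z^{\oplus k}$, so $UZ$ is a multiple of $Z$ for every $U$ in the category generated by $E$.
Therefore $F(U)=\hom(Z,UZ)$, with tensor structure $\xi\otimes\eta\mapsto(1\otimes\eta)\xi$, is a unitary fiber functor on this category.
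Choose unitaries $x_i:Z\to VY_i$ and isometries $w_i:Y_i\to\ov VZ$.
The vectors
\[
e_i=(1_V\otimes w_i)x_i,\qquad i=1,\dots,k,
\]
form an orthonormal basis of $F(E)$.
Frobenius reciprocity identifies the algebra $F(E)$ with $\End(\ov VZ)\cong\bC^k$.
After adjusting phases, it identifies the $e_i$ with a common multiple of the minimal projections $w_iw_i^*$.

By Woronowicz's Tannaka--Krein theorem \cite{Wor88}, the category generated by $E$ is the representation category of a compact quantum group.
Its function algebra is generated by the entries of the unitary $u=(u_{ij})$ corresponding to $E$.
The multiplication and the unit of $\bC^k$ are intertwiners, so the $u_{ij}$ are projections whose row and column sums equal $1$ \cite{Wan98,Ban99}.
It remains to show that they commute.

Consider the intertwiner $p=F(1_V\otimes z\otimes1_{\ov V})$ of $u^{\otimes3}$.
The vector $e_a\otimes e_b\otimes e_c\in F(E^3)$ has the form
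\[
\bigl(1_V\otimes[(1_{\ov VV\ov VV}\otimes w_c)\,\xi]\bigr)x_a
\quad\text{with}\quad \xi\in\hom(Y_a,\ov VV\ov VVY_c).
\]
By \eqref{eq:z}, $(z\otimes1_{Y_c})\xi$ is $\xi$ if $a=c$ and is zero otherwise.
So $p$ is the projection onto the span of the vectors $e_a\otimes e_b\otimes e_a$.
Since $p$ commutes with $u^{\otimes3}$,
\[
u_{ia}u_{jb}u_{ic}=0\qquad\text{whenever }c\neq a .
\]
Summing over $c$ gives $u_{ia}u_{jb}=u_{ia}u_{jb}u_{ia}$.
The right-hand side is self-adjoint, so $u_{ia}$ and $u_{jb}$ commute.
The quantum group is therefore a group $G$ of permutations of $\{1,\dots,k\}$.
It is transitive because $\hom(\1,E)$ is one-dimensional.
\end{proof}

\section{The Structure Theorem}

\begin{theorem}\label{thm:main}
For all $\Lambda,\varepsilon>0$ there is $\kappa_0>0$ with the following property.
Suppose $N\subset M$ is an irreducible finite depth subfactor with $[M:N]\leq\Lambda$, $\gamma\geq\varepsilon$ and $\kappa\leq\kappa_0$.
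Then there are intermediate subfactors $N\subset S\subset P\subset M$ such that:
\begin{enumerate}
\item $l=[S:N]$ and $k=[M:P]$ are integers with $k,l\geq2$ and $kl\geq6$;
\item $N\subset S$ has the standard invariant of $\cR^{G_1}\subset\cR^{H_1}$, and $P\subset M$ has that of $\cR\rtimes H_2\subset\cR\rtimes G_2$, where $G_1,G_2$ are transitive permutation groups of degrees $l,k$ with point stabilizers $H_1,H_2$;
\item $\lambda\geq [P:S]^{1/2}\bigl(\sqrt{k-1}+\sqrt{l-1}\bigr)-\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
If no such $\kappa_0$ exists, there is an expander family all of whose members violate the conclusion.
We use the notation of Section \ref{sec:inner} for this family, and show that the conclusion holds for almost all $n$.

\smallskip
\emph{Step 1: the subfactor $P$.}
By (F1), there is a sequence $P$ of intermediate subfactors with $L^2(P)=Q_\inn$.
Put $J={}_PL^2(P)_N$ and $V={}_ML^2(M)_P$.
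Then $X=VJ$, and $\ov JJ=Q_\inn$ is inner.

Let $W$ be an inner sub-bimodule of $\ov VV={}_PL^2(M)_P$.
Its restriction to an $N$-$N$ bimodule is $\ov JWJ$, which is inner by Lemma \ref{lem:conj}.
Hence $W\subset Q_\inn=L^2(P)$.
This shows that $V$ satisfies \eqref{eq:reduced}.

\smallskip
\emph{Step 2: the subfactor $S$.}
We have $J\ov J\cong L^2(\langle P,e_N\rangle)$.
By (F1) and (F2), there is a sequence $S$ with $N\subset S\subset P$ such that, for $J_1={}_PL^2(P)_S$ and $J_0={}_SL^2(S)_N$,
\[
J=J_1J_0,\qquad (J\ov J)_\inn\cong J_1\ov{J_1}.
\]
Write $J_0\ov{J_0}\cong\1\oplus W_0$.
Then $J\ov J\cong J_1\ov{J_1}\oplus J_1W_0\ov{J_1}$, and therefore
\begin{equation}\label{eq:noinner}
(J_1W_0\ov{J_1})_\inn=0 .
\end{equation}
Lemma \ref{lem:conj}, applied to $\ov{J_1}$, now shows that $W_0$ has no inner summand.
So $\ov{J_0}$ also satisfies \eqref{eq:reduced}.

\smallskip
\emph{Step 3: the groups.}
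Apply Lemma \ref{lem:star} and Theorem \ref{thm:perm} to $\ov{J_0}$ and to $V$.
For almost all $n$, the indices $l=[S:N]$ and $k=[M:P]$ are fixed integers.
The $Q$-system $\ov{J_0}J_0$ is that of $N\subset S$, and $V\ov V$ is that of the dual of $P\subset M$.
By (F3), this proves (2).

\smallskip
\emph{Step 4: the graph of orbits.}
For $U\in\Omega_P$, the object $VU$ is a single vertex by Lemma \ref{lem:star}.
The summands of $\ov JU$ lie in a single orbit, because $\ov JJ$ is inner.
By Lemma \ref{lem:transport}, the two resulting orbits depend only on the orbit of $U$.
This defines a bipartite multigraph $\mathcal G$.
Its nodes are the orbits in $\Omega_N$ and in $\Omega_M$, and its edges are the orbits in $\Omega_P$.

Let $Z\in\Omega_M$.
By Lemma \ref{lem:transport}, the edges of $\mathcal G$ at the orbit of $Z$ are exactly the orbits met by $\ov VZ$.
By Lemma \ref{lem:star} there are $k$ of them, and $L_{\ov V}(Z,\cdot)$ gives each probability $1/k$.

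Let $Y\in\Omega_N$.
In the same way, the edges at the orbit of $Y$ are the orbits met by $JY$.
By Lemma \ref{lem:star}, $J_0Y\cong Y_1\oplus\cdots\oplus Y_l$, each summand having probability $1/l$.
Each $J_1Y_i$ lies in a single orbit, because $J_1\ov{J_1}$ is inner.
These $l$ orbits are distinct.
Indeed, let $U\subset J_1Y_i$ and $U'\subset J_1Y_j$ with $i\neq j$.
Then $Y_i\subset\ov{J_1}U$ and $Y_j\subset W_0Y_i$, so $U'\subset J_1W_0\ov{J_1}U$.
By \eqref{eq:noinner}, $U'$ is not in the orbit of $U$.

Thus $\mathcal G$ is biregular of degrees $l$ and $k$.
The chain which alternates $L_X$ and $L_{\ov X}$ projects to the simple random walk on $\mathcal G$.

\smallskip
\emph{Step 5: the inequalities.}
Each component of $\mathcal G$ is covered by the biregular tree of degrees $l$ and $k$.
Let $p_{2j}$ be the probability that the simple random walk on this tree returns to a node of degree $l$ at time $2j$.
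Return probabilities in $\mathcal G$ are at least those in the tree, so Proposition \ref{prop:return} gives
\[
p_{2j}\leq(1-\gamma)^j\qquad\text{for all }j .
\]
If $k=1$ or $l=1$, the tree is finite and $p_{2j}$ does not tend to $0$.
Hence $k,l\geq2$.
The adjacency operator of the tree then has norm $\sqrt{k-1}+\sqrt{l-1}$ (see \cite{MW89}), so
\[
\frac{(\sqrt{k-1}+\sqrt{l-1})^2}{kl}=\lim_{j\to\infty}p_{2j}^{1/j}\leq1-\gamma=\lim_\omega\frac{\lambda_n^2}{\delta_n^2}.
\]
For $k=l=2$ the left-hand side is $1$, which is impossible.
This proves (1).
Since $\delta_n^2=kl\,[P_n:S_n]$, the same inequality gives (3) for almost all $n$.
\end{proof}

A subfactor is \emph{maximal} if it has no intermediate subfactor other than its two ends.

\begin{corollary}\label{cor:maximal}
For all $\Lambda,\varepsilon>0$ there is $\kappa_0>0$ with the following property.
Let $N\subset M$ be an irreducible finite depth subfactor of index at most $\Lambda$.
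Suppose that it is maximal, or that the fusion algebra of $\cC$ is commutative.
Then $\gamma<\varepsilon$ or $\kappa>\kappa_0$.
\end{corollary}

\begin{proof}
The maximal case follows from Theorem \ref{thm:main}(1).
In an expander family with commutative fusion algebras we would have $QY\cong YQ$ for every $Y\in\Omega_N$.
The chain $L_Q$ would then never leave the orbit of its starting point, contrary to Proposition \ref{prop:return}.
\end{proof}

\begin{remark}
The second case extends the fact that abelian groups do not give expanders of bounded degree (see \cite{LW93}).
Suppose $\cC$ is Morita equivalent to a modular fusion category.
Then its fusion algebra is commutative exactly when all entries of the associated modular invariant are $0$ or $1$ \cite{BEK99,LMWW24}.
So along an expander family of this kind, the modular invariants eventually have an entry at least $2$.
\end{remark}

\begin{remark}
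None of the three hypotheses of Theorem \ref{thm:main} can be dropped.
The subfactors $\cR\subset\cR\rtimes\bZ/p$ with $p$ prime are maximal and have $\gamma=1$ and $\kappa=1/p$, but their index is unbounded.
The $A_n$ subfactors are maximal and have bounded index and $\kappa\to0$, but $\gamma\to0$.
Any single maximal finite depth subfactor shows that a bound on $\kappa$ is needed.
\end{remark}

\section{Indices of Expander Families}

For the converse we combine the construction of \cite{BH96} with the following special case of a theorem of Salehi Golsefidy and Varj\'u \cite[Theorem 1]{SGV12}.
\emph{Let $\Gamma\subset\GL_r(\bZ)$ be generated by a finite symmetric set, and suppose that the identity component of its Zariski closure is perfect.
Then the Cayley graphs of the reductions of $\Gamma$ modulo the primes have a uniform spectral gap.}

\begin{proposition}\label{prop:examples}
For all integers $k,l\geq2$ with $kl\geq6$, there is an expander family of constant index $kl$.
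\end{proposition}

\begin{proof}
Let $C_l$ and $C_k$ be cyclic groups of orders $l$ and $k$, and let $\Gamma=C_l*C_k$.
The kernel $\Gamma_0$ of $\Gamma\to C_l\times C_k$ is free of rank $(k-1)(l-1)\geq2$.
Embed $\Gamma_0$ in $\SL_2(\bZ)$, where it is Zariski dense in $\SL_2$.
Inducing to $\Gamma$ gives a faithful representation $\Gamma\subset\GL_{2kl}(\bZ)$.
The identity component of the Zariski closure of $\Gamma$ is a subgroup of $\SL_2^{kl}$ which maps onto each factor.
It is therefore semisimple, and in particular perfect.
So the reductions $G_p$ of $\Gamma$ modulo primes $p$ have a uniform spectral gap.
For large $p$, the groups $C_l$ and $C_k$ embed in $G_p$ with trivial intersection, and $|G_p|\to\infty$.

Let $G_p$ act outerly on $\cR$, and put $N=\cR^{C_l}$ and $M=\cR\rtimes C_k$.
By \cite{BH96}, $N\subset M$ is irreducible, of finite depth and of index $kl$.
Let $J={}_{\cR}L^2(\cR)_N$.
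The simple objects of ${}_{\cR}\cM_{\cR}$ are the elements of $G_p$, and
\[
J\ov J\cong\bigoplus_{g\in C_l}g,\qquad Q\cong\ov J\Bigl(\bigoplus_{g\in C_k}g\Bigr)J .
\]
Hence $\mu=|G_p|$.
Every simple object of $\cC$ is a summand of some $\ov JgJ$, so $\kappa\leq l^2/|G_p|\to0$.

The simple objects of ${}_{\cR}\cM_N$ are the $gJ$ with $g\in G_p/C_l$.
So the nonzero eigenvalues of $L_Q$, with multiplicity, are those of $q_kq_l$ on $\ell^2(G_p/C_l)$, where $q_k$ and $q_l$ are the projections which average over $C_k$ and $C_l$.
On the complement of the constants, $\|q_kq_l\|$ is bounded away from $1$ by the uniform spectral gap.
Thus $\inf_p\gamma_p>0$.
\end{proof}

\begin{theorem}\label{thm:indices}
There is an expander family of constant index $\beta$ if and only if $\beta=m\beta_0$, where $m\geq6$ is a composite integer and $\beta_0\geq1$ is the index of an irreducible finite depth subfactor.
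The values below $16$ are $6,8,9,10,12,14,15$ and $9+3\sqrt5$.
\end{theorem}

\begin{proof}
Given an expander family of index $\beta$, apply Theorem \ref{thm:main} to a member with $\kappa$ small.
Then $\beta=kl\,[P:S]$, and $S\subset P$ is irreducible of finite depth.

Conversely, write $m=kl$ with $k,l\geq2$, and let $N_0\subset M_0$ be irreducible of finite depth and index $\beta_0$.
Tensor each member of the family in Proposition \ref{prop:examples} with $N_0\subset M_0$.
The new category is the Deligne product of the two categories, and the new operator $L_Q$ is the tensor product of the two operators.
So the new gap is the minimum of the two gaps, and $\kappa$ does not increase.
This is an expander family of index $m\beta_0$.

If $m\beta_0<16$, then $\beta_0<8/3$.
By Jones' index theorem \cite{Jon83}, $\beta_0$ is then $1$, $2$ or $(3+\sqrt5)/2$, and all three values occur with finite depth.
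This gives the list.
\end{proof}

\end{document}
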